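\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cW}{\mathscr W}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ol}{\overline}
\newenvironment{mycompactenum}{\pltopsep=5pt\begin{compactenum}[\upshape (i)]}%
{\end{compactenum}}

\begin{document}
\title[Monge--Amp\`ere masses of exhaustion functions]{Monge--Amp\`ere masses\\
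of exhaustion functions\\ on Stein surfaces of Liouville type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32U10; secondary 32W20, 32Q28, 32U30, 46A63, 46E10}

\begin{abstract}
Let $X$ be a Stein manifold on which every bounded above plurisubharmonic
function is constant. Aytuna and Sadullaev asked whether $X$ must carry a
plurisubharmonic exhaustion function that is maximal outside a compact set, as
it does when $\dim X=1$. We show that the answer is negative. Starting from a
hyperconvex curve in $\CC^2$, we construct a closed pluripolar set
$E\subset\CC^2$ such that $X=\CC^2\setminus E$ is Stein and every locally
bounded plurisubharmonic exhaustion function on $X$ has infinite Monge--Amp\`ere
mass. Thus $X$ is parabolic but not $S$-parabolic. It follows that the Fr\'echet
space $\cO(X)$ is isomorphic to $\cO(\CC^2)$, but is not tamely isomorphic to
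any power series space of infinite type.
\end{abstract}
\maketitle

\section{Introduction}

We begin with a classical theorem on open Riemann surfaces. Such a surface $X$
is called parabolic if it has no nonconstant subharmonic functions that are
bounded above. This happens exactly when $X$ carries an Evans--Selberg
potential, that is, a subharmonic function which tends to $+\infty$ at the ideal
boundary and is harmonic outside a compact set \cite{Nakai,SN}. The model is
$\log|z|$ on $\CC$. The construction of the potential is linear: one adds up
suitable limits of Green functions.

In several variables, the two sides of this equivalence lead to two different
definitions. A Stein manifold $X$ of dimension $n$ is of \emph{Liouville type}
(or \emph{parabolic}, in the terminology of \cite{AS}) if the constants are its
only bounded above plurisubharmonic functions. It is \emph{$S$-parabolic} if it
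has a plurisubharmonic exhaustion function $\rho$ such that
\begin{equation}
\label{HCMA}
(dd^c\rho)^n=0\quad\text{outside a compact set},
\end{equation}
and it is \emph{$S^*$-parabolic} if $\rho$ can be chosen continuous. Exhaustions
satisfying \eqref{HCMA} underlie the value distribution theory of Griffiths and
King \cite{GK} and Stoll \cite{Stoll}, as well as the pluripotential theory of
Demailly \cite{Dem} and Zeriahi \cite{Zer}. The maximum principle shows that
\begin{equation}
\label{chain}
S^*\text{-parabolic}\;\Longrightarrow\; S\text{-parabolic}
\;\Longrightarrow\;\text{Liouville type}.
\end{equation}
A.~Aytuna and A.~Sadullaev \cite[Section 2, Problem 2]{AS} asked whether the
second implication can be reversed in arbitrary dimension. Suitable exhaustions
are known to exist on affine algebraic manifolds, on finite branched covers of
$\CC^n$, and on the complement of the zero set of a Weierstrass polynomial in
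$\CC^n$ (see \cite{AS}). To the best of our knowledge, the general question has
remained open.

The question also has a meaning in the theory of Fr\'echet spaces. By results of
Zakharyuta, Vogt, and Aytuna (see \cite{Zah} and \cite[Section 4]{Pir}), $X$ is
of Liouville type precisely when $\cO(X)$ has Vogt's property $(DN)$. In this
case $\cO(X)\cong\cO(\CC^n)$ \cite{AKT}. On the other hand, $S^*$-parabolicity
means that $\cO(X)$ is \emph{tamely} isomorphic to a power series space of
infinite type \cite{AS}. So one is asking, in effect, whether $(DN)$ already
forces the quantitative structure that is present on an affine variety.

Our construction has a parallel in A.~Yu.~Pirkovskii's paper \cite{Pir}. He proved
that, over a Stein manifold $X$ of Liouville type, the module $\cO(Y)$ has the
projective dimension predicted by algebraic geometry if the submanifold $Y$ is
also of Liouville type. He also proved that this breaks down for hyperconvex $Y$
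of positive dimension. Thus a hyperconvex curve in $\CC^2$ is a place where a
manifold of Liouville type stops behaving like an affine variety. We use the
same configuration, but we build the defect into the ideal boundary. Namely, we
split a hyperconvex curve $Y\subset\CC^2$ into a Cantor set of sheets, and we
remove them from $\CC^2$.

The sheets are constructed in Section~\ref{sect:Cantor}. They are so close to
each other that their union is pluripolar, while the fundamental group of $Y$
permutes them with no invariant probability measure. Hyperconvexity is what
allows us to have both properties at once. In Section~\ref{sect:Liouv}, we show
that the complement $X$ of the sheets is a Stein surface of Liouville type. In
Section~\ref{sect:mass}, we prove that every locally bounded plurisubharmonic
exhaustion function $\psi$ on $X$ satisfies
\begin{equation}
\label{main}
\int^{\infty}\frac{dt}{m_\psi(t)}<\infty,
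\end{equation}
where $m_\psi(t)$ is the Monge--Amp\`ere mass of the closure of $\{\psi<t\}$. No
continuity of $\psi$ and no bound on its growth are assumed. In particular,
$m_\psi$ is never bounded, and the problem of Aytuna and Sadullaev has a
negative solution already for domains in $\CC^2$ (Theorem~\ref{thm:main}). We do
not obtain examples of dimension greater than two, and we do not decide whether
the first implication in \eqref{chain} can be reversed.

We draw on several older ideas. Pseudoconcave sets built
from rapidly convergent series of multivalued functions go back to Wermer
\cite{Wermer}; for pluripolar sets of this kind, see Levenberg \cite{Lev}.
Holomorphic functions that decay rapidly near a thin subset of the circle are
familiar from the work of Carleson \cite{Carleson}. The proof of \eqref{main} is
a version of Ahlfors' length--area method \cite{Ahlfors} (cf.\ \cite{BS} for
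higher dimensions). It is guided by the relation between closed currents and
invariant transverse measures found by Plante \cite{Plante} and Sullivan
\cite{Sullivan}. The curve $Y$ is placed in $\CC^2$ by an embedding theorem of
Wold \cite{Wold}.

\section{Preliminaries}
\label{sect:prelim}

Here we fix the notation and state the known results that will be used. All
manifolds are connected. We write $\DD$ for the open unit disc and $dA$ for the
area measure on $\CC$. We put $d^c=i(\bar\partial-\partial)$ and abbreviate
``plurisubharmonic'' to ``psh''.

A function $\psi\colon X\to[-\infty,+\infty)$ is an \emph{exhaustion function}
if the set $\{\psi\le t\}$ is relatively compact for every $t\in\R$. If $\psi$
is psh and locally bounded, and if $n=\dim X$, then $(dd^c\psi)^n$ is a positive
Radon measure \cite{BT}. For a locally bounded psh exhaustion function $\psi$,
we let
\[
m_\psi(t)=\int_{\ol{\{\psi<t\}}}(dd^c\psi)^n\qquad(t\in\R).
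\]
A psh exhaustion function $\rho$ is positive, and hence locally bounded, outside
a compact set. So condition \eqref{HCMA} makes sense. The function
$\psi=\max(\rho,0)$ is a locally bounded psh exhaustion function which agrees
with $\rho$ outside a compact set. This gives the following.

\begin{lemma}
\label{lemma:finite}
On each $S$-parabolic manifold there exists a locally bounded psh exhaustion
function $\psi$ such that $m_\psi$ is bounded.
\end{lemma}

A manifold is \emph{hyperconvex} if it has a negative psh function whose
sublevel sets $\{\,\cdot\le c\}$ are relatively compact for all $c<0$. The
interior of a compact bordered Riemann surface is hyperconvex, as its Green
function shows.

We will need the following five facts.

\begin{compactenum}[\upshape (F1)]
\item Countable unions of pluripolar sets are pluripolar. If $E\subset\CC^n$ is
closed and pluripolar, then $\CC^n\setminus E$ is connected, and each bounded
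above psh function on it extends to a bounded above psh function on $\CC^n$
\cite[Sections 2.9 and 4.7]{Klimek}.
\item An open subset of $\CC^n$ which is an intersection of pseudoconvex open
sets is pseudoconvex. Pseudoconvexity is a local property of the boundary, and
pseudoconvex domains are Stein \cite[Section 2.6 and Theorem 4.2.8]{Horm}.
\item Every psh function $\psi$ on a Stein manifold is the limit of a decreasing
sequence of smooth psh functions $\psi_k$ \cite[Theorem 5.5]{FN}. If $\psi$ is
locally bounded, then $(dd^c\psi_k)^n\to(dd^c\psi)^n$ weakly \cite{BT}.
\item If a compact set $K\subset\CC$ has empty interior and connected
complement, then the polynomials are dense in $C(K)$. This is Lavrentiev's
theorem; see \cite[20.5]{Rudin}.
\item Each domain in a one-dimensional complex torus which has finitely many
boundary components, none of them a point, admits a proper holomorphic embedding
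into $\CC^2$ \cite{Wold}.
\end{compactenum}

Finally, we recall the functional-analytic form of parabolicity. Given a
sequence $\alpha_j\uparrow\infty$, the \emph{power series space of infinite
type} $\Lambda_\infty(\alpha)$ consists of all sequences $x$ such that
$|x|_k=\sum_j|x_j|e^{k\alpha_j}<\infty$ for every $k$. Following \cite{AS}, we
say that $\cO(X)$ is \emph{tamely isomorphic} to $\Lambda_\infty(\alpha)$ if
there exist an exhaustion of $X$ by connected, holomorphically convex compact
sets $K_k\subset\operatorname{int}K_{k+1}$, a linear bijection
$\Theta\colon\Lambda_\infty(\alpha)\to\cO(X)$, an integer $d\ge0$, and constants
$C_k$ such that
\[
\sup_{K_k}|\Theta x|\le C_k|x|_{k+d},\qquad |x|_k\le C_k\sup_{K_{k+d}}|\Theta x|
\]
for all $k$ and $x$.

\begin{theorem}[{\cite{AKT}, \cite[Section 3]{AS}}]
\label{thm:known}
Let $X$ be a Stein manifold of dimension $n$.
\begin{mycompactenum}
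\item $X$ is of Liouville type if and only if the Fr\'echet spaces $\cO(X)$ and
$\cO(\CC^n)$ are isomorphic.
\item $X$ is $S^*$-parabolic if and only if $\cO(X)$ is tamely isomorphic to a
power series space of infinite type.
\end{mycompactenum}
\end{theorem}

\section{A Schottky group and polar Cantor sets}
\label{sect:Cantor}

Put $q=1/16$ and $r=(1+q^2)^{-1/2}$. Let $S=\{a,a^{-1},b,b^{-1}\}$, and let
\[
v_a=1,\quad v_{a^{-1}}=-1,\quad v_b=i,\quad v_{b^{-1}}=-i.
\]
We identify $s\in S$ with the automorphism
\[
s(z)=\frac{z+rv_s}{1+r\bar v_sz}
\]
of $\DD$. This agrees with the notation for inverses. Let $D_s$ be the closed
disc of radius $q$ centred at $v_s/r$. The four discs $D_s$ are disjoint, and
their boundaries are orthogonal to $\partial\DD$. A direct computation gives
\begin{equation}
\label{isom}
|s(z)-v_s/r|\cdot|z+v_s/r|=q^2,\qquad |s'(z)|=\frac{q^2}{|z+v_s/r|^2}.
\end{equation}
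In particular, $s$ maps the exterior of $D_{s^{-1}}$ onto the interior of $D_s$.

Thus $a$ and $b$ generate a classical Schottky group $\Gamma$ (see, e.g.,
\cite{Beardon}). It is free on $a,b$, and it acts freely and properly
discontinuously on $\DD$. The translates of
\[
P=\DD\setminus\bigcup_{s\in S}\operatorname{int}D_s
\]
form a locally finite tiling of $\DD$. We write $|\gamma|$ for the word length
of $\gamma\in\Gamma$. There are $4\cdot3^{n-1}$ elements of length $n\ge1$.

\begin{lemma}
\label{lemma:G}
There exists $G\in\cO(\DD)$ such that $\Real G\ge4^{|\gamma|}/8$ on $\gamma P$
for each $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
If $s,s_0\in S$ and $s_0\ne s^{-1}$, then $|z+v_s/r|\ge\sqrt2-q>1$ for
$z\in D_{s_0}$. By \eqref{isom}, $s$ maps $D_{s_0}$ into $D_s$ with Lipschitz
constant at most $q^2$. Let $\gamma=s_1\cdots s_n$ be a reduced word. Since
$s_n(\ol P)\subset D_{s_n}$, we get
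\begin{equation}
\label{diam}
\diam\gamma(\ol P)\le2q\cdot q^{2(n-1)}=32\cdot256^{-n}.
\end{equation}
The resulting estimate is also true for $n=0$.

Put $\zeta_\gamma=\gamma(e^{i\pi/4})\in\gamma(\ol P)\cap\partial\DD$, and define
\[
G(z)=\sum_{\gamma\in\Gamma}4^{-|\gamma|}(1-\bar\zeta_\gamma z)^{-1/2},
\]
using the principal branch. The series converges locally uniformly on $\DD$,
because $\sum_\gamma4^{-|\gamma|}<\infty$. Each term has argument in
$(-\pi/4,\pi/4)$, so
\[
\Real(1-\bar\zeta_\gamma z)^{-1/2}\ge(2|z-\zeta_\gamma|)^{-1/2}>0.
\]
For $z\in\gamma P$, we keep only the term with index $\gamma$ and apply
\eqref{diam}. This gives $\Real G(z)\ge4^{-|\gamma|}\cdot16^{|\gamma|}/8$.
\end{proof}

For $s\in S$, let $I_s$ be the segment joining $0$ to $s(0)=rv_s$. The union $T$
of all the translates $\gamma I_s$ is an embedded copy of the Cayley tree of
$\Gamma$, with vertices $\gamma(0)$. It is closed in $\DD$ and
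$\Gamma$-invariant, and it meets $P$ in the cross $P\cap(\R\cup i\R)$. Let
$\ol T$ denote its closure in $\CC$.

\begin{lemma}
\label{lemma:tree}
The set $\ol T$ has empty interior and connected complement.
\end{lemma}
\begin{proof}
The first assertion holds because $\ol T\subset T\cup\partial\DD$ and $T$ is a
locally finite union of arcs. The set $P\setminus T$ has four components, one in
each quadrant. Each of them contains all points of $\DD$ sufficiently close to
one of the four points $i^ke^{i\pi/4}$, and so these four points do not belong
to $\ol T$. Hence each point of $P\setminus T$ can be joined to
$\partial\DD\setminus\ol T$ by a path in $\ol\DD\setminus\ol T$. Applying
$\Gamma$, we get the same for each point of $\DD\setminus T$. Every point of
$\partial\DD\setminus\ol T$ is joined to the exterior of $\ol\DD$ by a ray, and
the result follows.
\end{proof}

Let $f\colon T\to[0,1]$ be the function which equals $1$ at $0$, vanishes at all
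other vertices, and is affine in hyperbolic arc length on each edge. For
$z\in I_s$ we have
\begin{equation}
\label{tent}
f(z)+f(s^{-1}z)=1,\qquad f(\gamma^{-1}z)=0\quad\text{if }\gamma\notin\{1,s\}.
\end{equation}

\begin{lemma}
\label{lemma:phi}
There exist $\varphi\in\cO(\DD)$ and $C>0$ such that
\begin{align}
\label{decay}
|\varphi(z)|&\le C\exp(-4^{|\gamma|}/8)&&(\gamma\in\Gamma,\ z\in\gamma P),\\
\label{approx}
\sum_{\gamma\in\Gamma}|\varphi(\gamma^{-1}z)-f(\gamma^{-1}z)|&\le1/4&&(z\in T).
\end{align}
\end{lemma}
\begin{proof}
Let $G$ be as in Lemma~\ref{lemma:G}, and let
$C_0=\sum_\gamma\exp(-4^{|\gamma|}/8)<\infty$. Then
\[
\sum_{\gamma\in\Gamma}\bigl|e^{-G(\gamma^{-1}z)}\bigr|\le C_0
\]
for $z\in P$. The sum is $\Gamma$-invariant, so the same holds for all
$z\in\DD$. The function $fe^G$ has compact support in $T$, and therefore it
extends by zero to a continuous function on $\ol T$. By Lemma~\ref{lemma:tree}
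and (F4), there is a polynomial $p$ with $|p-fe^G|\le1/(4C_0)$ on $T$. The
function $\varphi=pe^{-G}$ satisfies \eqref{decay} with $C=\sup_\DD|p|$. It also
satisfies $|\varphi-f|\le|e^{-G}|/(4C_0)$ on $T$, which gives \eqref{approx}.
\end{proof}

Let $\Xi$ be the compact space of infinite reduced words in the alphabet $S$.
The group $\Gamma$ acts on $\Xi$ by left multiplication followed by reduction.
Denote by $\Xi_s$ the open and closed set of words that begin with $s$, and put
$v(\xi)=v_s$ for $\xi\in\Xi_s$. Note that
\begin{equation}
\label{pingpong}
s^{-1}\Xi_s=\Xi\setminus\Xi_{s^{-1}}\qquad(s\in S).
\end{equation}
Given a function $g\colon\DD\times\Xi\to\CC$, we write
\[
W(z)=g(z,\Xi),\qquad W_s(z)=g(z,\Xi_s),\qquad W'_s(z)=g(z,\Xi\setminus\Xi_s),
\]
and we let $\cW=\{(z,w)\in\DD\times\CC:w\in W(z)\}$.

\begin{prop}
\label{prop:sheets}
There exists a continuous function $g\colon\DD\times\Xi\to\ol\DD$, holomorphic
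in the first variable, with the following properties:
\begin{mycompactenum}
\item $g(\gamma z,\gamma\xi)=g(z,\xi)$ for all $\gamma\in\Gamma$;
\item $W_s(z)\cap W'_s(z)=\varnothing$ for all $s\in S$ and $z\in I_s$;
\item $\cW$ is pluripolar.
\end{mycompactenum}
\end{prop}
\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lemma:phi}. Put
\[
g_0(z,\xi)=\sum_{\gamma\in\Gamma}v(\gamma^{-1}\xi)\,\varphi(\gamma^{-1}z).
\]
By \eqref{decay}, the series converges absolutely and uniformly on
$\sigma P\times\Xi$ for each $\sigma\in\Gamma$. Hence $g_0$ is continuous and is
holomorphic in $z$. A change of the summation index shows that $g_0$ satisfies
(i). Since $g_0$ is bounded on $P\times\Xi$, it is bounded everywhere. We let
$g=g_0/C_1$, where $C_1>0$ is a bound for $|g_0|$.

To prove (ii), take $z\in I_s$ and put $\lambda=f(z)$. By \eqref{tent} and
\eqref{approx},
\[
\bigl|g_0(z,\xi)-\lambda v(\xi)-(1-\lambda)v(s^{-1}\xi)\bigr|\le1/4.
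\]
If $\xi\in\Xi_s$, then $v(\xi)=v_s$ and $v(s^{-1}\xi)\ne-v_s$ by
\eqref{pingpong}. Therefore
\[
\Real\bigl(\bar v_sg_0(z,\xi)\bigr)\ge\lambda-1/4.
\]
If $\xi\notin\Xi_s$, then $v(\xi)\ne v_s$ and $v(s^{-1}\xi)=-v_s$. Therefore
\[
\Real\bigl(\bar v_sg_0(z,\xi)\bigr)\le-(1-\lambda)+1/4=\lambda-3/4.
\]
This proves (ii).

Suppose now that $\xi,\xi'\in\Xi$ have the same first $n$ letters. Then
$v(\gamma^{-1}\xi)=v(\gamma^{-1}\xi')$ whenever $|\gamma|<n$. Let
$z\in\sigma P$. Since $\gamma^{-1}z\in\gamma^{-1}\sigma P$ and
$|\gamma^{-1}\sigma|\ge|\gamma|-|\sigma|$, it follows from \eqref{decay} that
\begin{equation}
\label{close}
|g(z,\xi)-g(z,\xi')|\le\frac{2C}{C_1}\sum_{|\gamma|\ge n}
\exp\bigl(-4^{|\gamma|-|\sigma|}/8\bigr)\le C_\sigma\exp(-c_\sigma4^n),
\end{equation}
where $c_\sigma=4^{-|\sigma|}/16$ and $C_\sigma$ does not depend on $n$. For
each $\gamma\ne1$, choose a word $\xi_\gamma\in\Xi$ that begins with $\gamma$,
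and put
\begin{equation}
\label{U}
U(z,w)=\sum_{\gamma\ne1}4^{-|\gamma|}\log|w-g(z,\xi_\gamma)|.
\end{equation}
The logarithms are psh and are locally uniformly bounded above, the coefficients
are summable, and the sum is finite for $|w|\ge2$. So $U$ is a psh function on
$\DD\times\CC$, and $U\not\equiv-\infty$.

Let $w=g(z,\xi)$ with $z\in\sigma P$. All the logarithms in \eqref{U} are then at
most $\log2$. By \eqref{close}, the term indexed by the first $n$ letters of
$\xi$ is at most $4^{-n}\log C_\sigma-c_\sigma$. As this holds for every $n$, we
get $U(z,w)=-\infty$. This proves (iii).
\end{proof}

We fix such a function $g$ for the rest of the paper. The compact sets $W(z)$,
$W_s(z)$, $W'_s(z)$ depend continuously on $z$ in the Hausdorff metric. By
property (i) and \eqref{pingpong},
\begin{equation}
\label{monodromy}
W(\gamma z)=W(z),\qquad W_s(sz)=W'_{s^{-1}}(z)\qquad(\gamma\in\Gamma,\ s\in S).
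\end{equation}

\section{Hyperconvex curves and Liouville-type property}
\label{sect:Liouv}

Let $Y=\DD/\Gamma$, and let $\pi\colon\DD\to Y$ be the covering map. The surface
$Y$ is obtained from $P$ by identifying opposite circular sides. It is therefore
the interior of a compact bordered Riemann surface of genus one with one
boundary curve. In particular, $Y$ is hyperconvex. Gluing in a disc, we realize
$Y$ as a domain in a complex torus. By (F5), there is a proper holomorphic
embedding
\[
h=(h_1,h_2)\colon Y\to\CC^2.
\]
The function $h_1$ is not constant, since $Y$ is not biholomorphic to $\CC$. Let
$N\subset\DD$ denote the discrete, $\Gamma$-invariant set of critical points of
$h_1\circ\pi$.

\begin{definition}
For $\eps>0$, define $\Phi_\eps\colon\DD\times\CC\to\CC^2$ by
\[
\Phi_\eps(z,w)=\bigl(h_1(\pi z),\,h_2(\pi z)+\eps w\bigr).
\]
We put $E_\eps=\Phi_\eps(\cW)$ and $X_\eps=\CC^2\setminus E_\eps$.
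\end{definition}

The map $\Phi_\eps$ is locally biholomorphic outside $N\times\CC$.

\begin{prop}
\label{prop:Stein}
For each $\eps>0$, the set $E_\eps$ is closed and pluripolar, and $X_\eps$ is a
Stein surface of Liouville type.
\end{prop}
\begin{proof}
By \eqref{monodromy}, $\cW$ descends to a closed subset of $Y\times\ol\DD$. The
map $(y,w)\mapsto h(y)+(0,\eps w)$ is proper on $Y\times\ol\DD$, being a bounded
perturbation of $h$. Hence $E_\eps$ is closed.

The set $\Phi_\eps(N\times\CC)$ is a countable union of lines. The rest of
$E_\eps$ is a countable union of biholomorphic images of subsets of $\cW$. By
Proposition~\ref{prop:sheets}(iii) and (F1), $E_\eps$ is pluripolar. Applying
(F1) again, we see that $X_\eps$ is connected and, like $\CC^2$, is of Liouville
type.

It remains to check that $X_\eps$ is pseudoconvex near each point
$x=(x_1,x_2)\in E_\eps$. The set
\[
\{y\in Y:h_1(y)=x_1,\ |h_2(y)-x_2|\le1+\eps\}
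\]
is compact and discrete, hence finite. Using the local normal form of $h_1$, we
find a small disc $B_0$ centred at $x_1$ and simply connected neighbourhoods
$Y_1,\dots,Y_k$ of the points of this set such that $h_1$ maps each $Y_j$
properly onto $B_0$. Since $h$ is proper, we may take $B_0$ so small that every
$y\in Y$ with $h_1(y)\in B_0$ and $|h_2(y)-x_2|\le1+\eps$ belongs to some $Y_j$.

Let $z_j\colon Y_j\to\DD$ be a section of $\pi$. For each $\xi\in\Xi$, the
holomorphic map
\[
Y_j\to B_0\times\CC,\qquad
y\mapsto\bigl(h_1(y),\,h_2(y)+\eps g(z_j(y),\xi)\bigr),
\]
is proper. So its image $Z_{j,\xi}$ is an analytic curve in $B_0\times\CC$, and
$Z_{j,\xi}\subset E_\eps$. Let $V$ be the bidisc $B_0\times(x_2+\DD)$. By the
choice of $B_0$,
\[
V\setminus E_\eps=\bigcap_{j,\xi}(V\setminus Z_{j,\xi}).
\]
The complement of an analytic curve in a bidisc is pseudoconvex. Now (F2)
completes the proof.
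\end{proof}

Distant parts of $E_\eps$ may intersect each other. The next lemma says that
this does not affect a given compact part of $Y$ when $\eps$ is small. From now
on, we write $\Delta=\{w\in\CC:|w|<2\}$.

\begin{lemma}
\label{lemma:chart}
For each compact set $Q\subset\DD\setminus N$ there exists $\eps_0>0$ such that
the following holds for $0<\eps<\eps_0$:
\begin{mycompactenum}
\item $\Phi_\eps^{-1}(E_\eps)\cap(Q\times\ol\Delta)=\cW\cap(Q\times\ol\Delta)$;
\item the fibres of $\Phi_\eps$ in $Q\times\ol\Delta$ have uniformly bounded
cardinality.
\end{mycompactenum}
\end{lemma}
\begin{proof}
We claim that there is $\eps_0>0$ such that the conditions
\[
y\in\pi(Q),\quad y'\in Y,\quad h_1(y)=h_1(y'),\quad|h_2(y)-h_2(y')|\le4\eps_0
\]
imply $y=y'$. If not, there are $y_k\in\pi(Q)$ and $y'_k\ne y_k$ with
$h_1(y_k)=h_1(y'_k)$ and $h(y_k)-h(y'_k)\to0$. Since $h$ is proper and
injective, we may assume that both sequences converge to the same point of
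$\pi(Q)$. But $h_1$ is injective near that point, a contradiction.

Now let $\eps<\eps_0$, and suppose that $\Phi_\eps(z,w)=\Phi_\eps(z',w')$, where
$z\in Q$, $z'\in\DD$, and $w,w'\in\ol\Delta$. The claim shows that
$\pi z=\pi z'$, and hence $w=w'$. Together with \eqref{monodromy}, this gives
(i). It also gives (ii), because $\gamma Q$ meets $Q$ for only finitely many
$\gamma\in\Gamma$.
\end{proof}

\section{Fluxes and Monge--Amp\`ere mass}
\label{sect:mass}

The idea of this section is as follows. On each vertical disc, the flux of an
exhaustion function through a high level curve is distributed among the sheets
of $\cW$. By \eqref{monodromy}, this distribution must vary with the disc. The
variation is controlled by the Levi form of the level set, and so it costs
Monge--Amp\`ere mass.

Fix a smooth function $\chi\ge0$ on $\R$ with support in $[0,1]$ and with
integral $1$. For a smooth psh function $u$ of the variables $(z,w)$, let
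\[
H_u=u_{z\bar z}|u_w|^2-2\Real(u_{z\bar w}u_wu_{\bar z})+u_{w\bar w}|u_z|^2.
\]
This is the value of the Levi form of $u$ on the vector $(u_w,-u_z)$. Thus
$H_u\ge0$. We also have
\begin{equation}
\label{Levi}
du\wedge d^cu\wedge dd^cu=16\,H_u\,dA(z)\,dA(w).
\end{equation}

\begin{lemma}
\label{lemma:flux}
Let $O\subset\CC$ be open, let $J\subset\R$ be an open interval, and let $u$ be
a smooth psh function on an open set $D\subset O\times\CC$. Assume that the
projection of
\[
\{(z,w,t)\in D\times J:0\le u(z,w)-t\le1\}
\]
to $O\times J$ is proper. For $(z,t)\in O\times J$, put
\[
F(z,t)=\int\chi(u-t)|u_w|^2\,dA(w),\qquad e(z,t)=\int\chi(u-t)H_u\,dA(w),
\]
where the integrals are taken over the fibre of $D$ at $z$. Then $F$ is smooth,
and
\[
\partial_tF\ge0,\qquad|\partial_zF|^2\le e\,\partial_tF.
\]
\end{lemma}
\begin{proof}
The properness assumption allows us to differentiate under the integral sign and
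to integrate by parts in $w$ without boundary terms. We omit the argument $u-t$
of $\chi$ and $\chi'$. First,
\[
\partial_tF=-\int\chi'u_wu_{\bar w}\,dA=\int\chi\,u_{w\bar w}\,dA\ge0.
\]
Next,
\[
\partial_zF=\int\bigl(\chi'u_zu_wu_{\bar w}+\chi\,u_{zw}u_{\bar w}
+\chi\,u_wu_{z\bar w}\bigr)\,dA.
\]
Integration by parts turns the middle term into
$-\int u_z(\chi'u_wu_{\bar w}+\chi\,u_{w\bar w})\,dA$. Therefore
\[
\partial_zF=\int\chi\,(u_wu_{z\bar w}-u_zu_{w\bar w})\,dA.
\]
The expression in parentheses is the value of the Levi form of $u$ on the pair
of vectors $(u_w,-u_z)$ and $(0,1)$. Since the Levi form is positive
semidefinite, this value has modulus at most $(H_uu_{w\bar w})^{1/2}$. It
remains to apply the Cauchy--Schwarz inequality to the integral.
\end{proof}

We now make several choices, none of which depends on an exhaustion function.
For each $s\in S$, the set
\[
\{z\in\DD:W_s(z)\cap W'_s(z)=\varnothing\}
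\]
is open, and it contains $I_s$ by Proposition~\ref{prop:sheets}(ii). Let
$\Omega_s$ be its component containing $I_s$. Choose a disc $B$ centred at $0$
such that $B\cup sB\subset\Omega_s$ for all $s\in S$. Choose a smooth
nonnegative $2$-form $\mu$ with integral $1$ and with compact support in
$B\setminus N$.

Let $s\in\{a,b\}$. The form $s_*\mu-\mu$ has integral zero and has compact
support in the connected open set $\Omega_s\setminus N$. Hence there is a smooth
$1$-form $\alpha_s$ with compact support in $\Omega_s\setminus N$ such that
\begin{equation}
\label{alpha}
s_*\mu-\mu=d\alpha_s.
\end{equation}
Take an open set $O_s\Subset\Omega_s\setminus N$ containing the supports of
$\mu$, $s_*\mu$, and $\alpha_s$. Put $O=O_a\cup O_b$ and $Q=\ol O$. By
compactness, there is $\eta\in(0,1/2)$ such that
\begin{equation}
\label{gap}
\dist\bigl(W_s(z),W'_s(z)\bigr)>4\eta
\end{equation}
in each of the following two cases: $s\in\{a,b\}$ and $z\in O_s$; or $s\in S$
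and $z\in\supp\mu$.

Finally, fix any $\eps<\eps_0$, where $\eps_0$ is given by
Lemma~\ref{lemma:chart} for this $Q$, and write
\[
\Phi=\Phi_\eps,\qquad E=E_\eps,\qquad X=X_\eps.
\]
By Lemma~\ref{lemma:chart}(i), $\Phi$ maps $(Q\times\ol\Delta)\setminus\cW$ into
$X$. We will use the compact set
\[
L=\{(z,w)\in Q\times\ol\Delta:\dist(w,W(z))\ge\eta\}.
\]
It contains $Q\times\partial\Delta$, because $W(z)\subset\ol\DD$.

\begin{prop}
\label{prop:smooth}
There exists $C>0$ with the following property. Let $\psi$ be a smooth psh
exhaustion function on $X$, and let $u=\psi\circ\Phi$. Suppose that $t_0\in\R$
and $\delta\in(0,\eta)$ satisfy
\begin{mycompactenum}
\item $u<t_0$ on $L$;
\item $u(z,w)\ge t_0+2$ whenever $z\in Q$ and $0<\dist(w,W(z))<\delta$.
\end{mycompactenum}
Then
\[
\int_{t_0+3}^\infty\frac{dt}{m_\psi(t)}\le\frac C{\delta^2}.
\]
\end{prop}
\begin{proof}
The letters $c$ and $C$ will denote positive constants that do not depend on
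$\psi$, $t_0$, or $\delta$. Let $D=(O\times\Delta)\setminus\cW$ and
$J=(t_0,\infty)$. The function $u$ tends to $+\infty$ at $\cW$, and it is less
than $t_0$ on $Q\times\partial\Delta$. So Lemma~\ref{lemma:flux} applies to $u$
on $D$. Let $F$ and $e$ be the corresponding functions on $O\times J$.

\emph{Step 1: an upper bound for $e$.} Put $\kappa(x)=\int_x^\infty\chi$. Then
$0\le\kappa\le1$, and $\kappa(\psi-t)$ vanishes outside $\{\psi<t+1\}$. Stokes'
theorem gives
\[
\int_X\chi(\psi-t)\,d\psi\wedge d^c\psi\wedge dd^c\psi
=\int_X\kappa(\psi-t)\,(dd^c\psi)^2\le m_\psi(t+1).
\]
The integrand on the left is nonnegative. On $D$, the map $\Phi$ is locally
biholomorphic and has bounded multiplicity, by Lemma~\ref{lemma:chart}(ii).
Using \eqref{Levi}, we conclude that
\begin{equation}
\label{e-bound}
\int_Oe(z,t)\,dA(z)\le C\,m_\psi(t+1)\qquad(t>t_0).
\end{equation}

\emph{Step 2: a lower bound for $F$.} Fix $z\in O$, and consider the function
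\[
\tilde u(w)=\min\bigl\{1,\,\max\{u(z,w)-t_0-1,\,0\}\bigr\},
\]
extended by $1$ to $W(z)$. By (i) and (ii), it is a Lipschitz function with
compact support in $\Delta$, and it equals $1$ on a disc of radius $\delta$. The
Poincar\'e inequality in $\Delta$ gives
$\int|\nabla\tilde u|^2\,dA\ge c\delta^2$. If $t_0+1<u<t_0+2$, then
$\int_{t_0}^{t_0+2}\chi(u-t)\,dt=1$. Hence
\[
\int_{t_0}^{t_0+2}F(z,t)\,dt\ge\int_{\{t_0+1<u<t_0+2\}}|u_w|^2\,dA(w)
=\frac14\int|\nabla\tilde u|^2\,dA.
\]
Since $F$ is nondecreasing in $t$, it follows that
\begin{equation}
\label{F-bound}
F(z,t)\ge c\delta^2\qquad(z\in O,\ t\ge t_0+2).
\end{equation}

\emph{Step 3: splitting the flux.} By (i), the integrands defining $F(z,t)$ and
$e(z,t)$ vanish unless $\dist(w,W(z))<\eta$. For $s\in S$, let $F_s$ and $e_s$
be the integrals of these integrands over the open $\eta$-neighbourhood of
$W_s(z)$. Define $F'_s$ and $e'_s$ in the same way, using $W'_s(z)$. Wherever
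\eqref{gap} holds, we have
\[
F=F_s+F'_s,\qquad e=e_s+e'_s.
\]
For $t\ge t_0+2$, put $\theta_s=F_s/F$.

Let $s\in\{a,b\}$ and $z_1\in O_s$. By \eqref{gap}, the open
$2\eta$-neighbourhoods $V$ of $W_s(z_1)$ and $V'$ of $W'_s(z_1)$ are disjoint
subsets of $\Delta$. For $z$ close to $z_1$, they contain the closed
$\eta$-neighbourhoods of $W_s(z)$ and $W'_s(z)$, respectively. So near $z_1$ we
can apply Lemma~\ref{lemma:flux} separately to the parts of $D$ where $w\in V$
and where $w\in V'$. We find that $F_s$ and $F'_s$ are smooth and nondecreasing
in $t$, and that
\[
|\partial_zF_s|+|\partial_zF'_s|
\le(e_s\,\partial_tF_s)^{1/2}+(e'_s\,\partial_tF'_s)^{1/2}
\le(e\,\partial_tF)^{1/2}.
\]
Since $\partial_z\theta_s=(F'_s\,\partial_zF_s-F_s\,\partial_zF'_s)/F^2$, this
yields
\begin{equation}
\label{grad}
|\partial_z\theta_s|\le\frac{(e\,\partial_tF)^{1/2}}F
\quad\text{on }O_s\qquad(s\in\{a,b\}).
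\end{equation}

\emph{Step 4: the monodromy.} Fix $t\ge t_0+2$ and drop it from the notation.
Let $z\in\supp\mu$. By \eqref{gap}, the four sets $W_s(z)$ have pairwise
disjoint $\eta$-neighbourhoods. Therefore
\[
\theta_a(z)+\theta_{a^{-1}}(z)+\theta_b(z)+\theta_{b^{-1}}(z)=1.
\]
For $s\in\{a,b\}$, we have $sz\in O_s$ and $u(sz,w)=u(z,w)$. Together with
\eqref{monodromy}, this gives $F(sz)=F(z)$ and $F_s(sz)=F'_{s^{-1}}(z)$. Hence
$\theta_s(sz)=1-\theta_{s^{-1}}(z)$, and so
\[
\sum_{s\in\{a,b\}}\bigl(\theta_s(sz)-\theta_s(z)\bigr)=2-1=1.
\]
Integrating against $\mu$ and using \eqref{alpha}, we obtain
\begin{equation}
\label{paradox}
1=\sum_{s\in\{a,b\}}\int\theta_s\,d\alpha_s
=-\sum_{s\in\{a,b\}}\int d\theta_s\wedge\alpha_s
\le C\sum_{s\in\{a,b\}}\int_{O_s}|\partial_z\theta_s|\,dA.
\end{equation}

\emph{Step 5: conclusion.} Combining \eqref{paradox} and \eqref{grad} with the
Cauchy--Schwarz inequality and \eqref{e-bound}, we get
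\[
1\le C\int_Oe\,dA\int_O\frac{\partial_tF}{F^2}\,dA
\le C\,m_\psi(t+1)\int_O\frac{\partial_tF}{F^2}\,dA\qquad(t\ge t_0+2).
\]
Divide by $m_\psi(t+1)$ and integrate in $t$. By \eqref{F-bound},
\[
\int_{t_0+2}^\infty\frac{dt}{m_\psi(t+1)}
\le C\int_O\frac{dA(z)}{F(z,t_0+2)}\le\frac C{\delta^2}.\qedhere
\]
\end{proof}

The constant in Proposition~\ref{prop:smooth} does not depend on $\psi$. This
allows us to pass to functions that need not be continuous.

\begin{theorem}
\label{thm:mass}
For each locally bounded psh exhaustion function $\psi$ on $X$, there exists
$t_1\in\R$ such that
\[
\int_{t_1}^\infty\frac{dt}{m_\psi(t)}<\infty.
\]
In particular, $m_\psi(t)/t\to\infty$ as $t\to\infty$.
\end{theorem}
\begin{proof}
Choose $t_0$ such that $\psi<t_0$ on the compact set $\Phi(L)\subset X$. The set
$\{\psi<t_0+2\}$ is relatively compact in $X$, and so it has positive distance
from $E$. Since $\dist(\Phi(z,w),E)\le\eps\dist(w,W(z))$, the function
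$\psi\circ\Phi$ satisfies condition (ii) of Proposition~\ref{prop:smooth} for
some $\delta\in(0,\eta)$.

By Proposition~\ref{prop:Stein} and (F3), there are smooth psh functions
$\psi_k$ on $X$ decreasing to $\psi$. As $\psi_k\ge\psi$, they are exhaustion
functions, and they satisfy (ii) with the same $t_0$ and $\delta$. The compact
sets $\Phi(L)\cap\{\psi_k\ge t_0\}$ decrease to the empty set, so $\psi_k$
satisfies (i) for all large $k$. For these $k$, Proposition~\ref{prop:smooth}
gives
\[
\int_{t_0+3}^\infty\frac{dt}{m_{\psi_k}(t)}\le\frac C{\delta^2}.
\]
For each $t$, the compact set $K=\ol{\{\psi<t\}}$ contains $\ol{\{\psi_k<t\}}$.
The weak convergence in (F3) implies that
\[
\limsup_{k\to\infty}m_{\psi_k}(t)\le\limsup_{k\to\infty}\int_K(dd^c\psi_k)^2
\le m_\psi(t).
\]
The first assertion now follows from Fatou's lemma, with $t_1=t_0+3$. Since
$m_\psi$ is nondecreasing, we also have
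$t/m_\psi(t)\le2\int_{t/2}^td\tau/m_\psi(\tau)\to0$.
\end{proof}

\section{Parabolicity and tame isomorphisms}
\label{sect:tame}

We can now answer the question of Aytuna and Sadullaev.

\begin{theorem}
\label{thm:main}
There exists a closed pluripolar set $E\subset\CC^2$ such that
$X=\CC^2\setminus E$ is a Stein surface of Liouville type which is not
$S$-parabolic. Moreover, every locally bounded psh exhaustion function on $X$
has infinite total Monge--Amp\`ere mass.
\end{theorem}
\begin{proof}
Take $E$ and $X$ as in Section~\ref{sect:mass}. By Proposition~\ref{prop:Stein},
$E$ is closed and pluripolar, and $X$ is Stein and of Liouville type. By
Theorem~\ref{thm:mass}, $m_\psi$ is unbounded for every locally bounded psh
exhaustion function $\psi$. So $X$ is not $S$-parabolic, by
Lemma~\ref{lemma:finite}.
\end{proof}

\begin{corollary}
\label{cor:tame}
There exists a domain of holomorphy $X\subset\CC^2$ such that $\cO(X)$ is
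isomorphic to $\cO(\CC^2)$ as a Fr\'echet space, but is not tamely isomorphic to
any power series space of infinite type, whatever exhaustion of $X$ is chosen.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:known}.
\end{proof}

\begin{remark}
The homological results of \cite{Pir} on manifolds of Liouville type apply to
$X$. For instance, the global dimension and the bidimension of $\cO(X)$ both
equal $2$ \cite[Corollary 4.4]{Pir}. Theorem~\ref{thm:main} shows that those
results cover a strictly larger class than that of $S$-parabolic manifolds.
\end{remark}

\begin{remark}
The hyperconvexity of $Y$ enters through Lemma~\ref{lemma:G}. The function
$e^{-G}$ is bounded, holomorphic, and nonzero, and it tends to $0$ at every
point of the limit set of $\Gamma$. This is possible only because the limit set
has measure zero. For a Fuchsian group with parabolic quotient, the limit set is
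the whole circle.
\end{remark}

\begin{remark}
The obstruction disappears on the universal cover of $Y$. Indeed, the function
$U$ defined by \eqref{U} is pluriharmonic outside $\cW$. So $-U$ is a psh
function on $(\DD\times\CC)\setminus\cW$ which tends to $+\infty$ at $\cW$ and
has zero Monge--Amp\`ere measure. It does not descend to $Y\times\CC$, and
\eqref{paradox} measures the cost of making such a function $\Gamma$-invariant.
\end{remark}

The proof of Proposition~\ref{prop:smooth} uses the fact that compact curves in
a vertical slice of $X$ separate the sheets of $E$. This is a two-dimensional
phenomenon, because a Stein manifold of dimension greater than one has only one
end. We therefore leave the following question open.

\begin{problem}
Let $n\ge3$. Is there an $n$-dimensional Stein manifold of Liouville type which
is not $S$-parabolic? Is $X\times\CC^{n-2}$ such a manifold, where $X$ is the
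surface of Theorem~\ref{thm:main}?
\end{problem}

\end{document}
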